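\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cc}{\mathcal{CC}}
\newcommand{\cl}[1]{\langle #1\rangle}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title{Prize-Collecting Constrained Forests: The Factor 2 Is Optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

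\begin{abstract}
Goemans and Williamson gave a 2-approximation for every \emph{constrained forest problem} defined by a proper function, a class that contains Steiner forest, $T$-joins and point-to-point connection. Ahmadi, Gholami, Hajiaghayi, Jabbarzade and Mahdavi reached the same factor in a prize-collecting model with submodular penalties, and asked whether one can go below 2. Among the proper functions, however, the union axiom of that model admits only those of Steiner forest.

We determine the approximability of the prize-collecting problem for the whole class of proper functions. The threshold is exactly 2. For every $\eps>0$, approximation within $2-\eps$ is NP-hard, already for unit edge costs and additive penalties on $T$-join demands of bounded size. If the penalty is given by an oracle, it needs exponentially many queries. In the other direction, the algorithm of Ahmadi et al., with a new stopping rule, remains a polynomial-time 2-approximation when the union axiom is required only for disjoint sets.

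We also give a 2.55-approximation for the version with connectivity requirements up to $K$, where Ahmadi et al.\ asked for a factor $2\log K$.
\end{abstract}

\section{Introduction}

Many network design problems ask for a cheapest set of edges that crosses every cut in a prescribed family. The primal-dual method solves a wide range of them within a factor of 2. A recurring question is whether this factor belongs to the problems or only to the method, and the answers so far have been algorithms that do better. This paper shows that for constrained forest problems with penalties the factor belongs to the problem.

Let $G=(V,E)$ be a graph on $n$ vertices with edge costs $c\ge 0$. Following Goemans and Williamson~\cite{GW}, a function $f:2^V\to\{0,1\}$ is \emph{proper} if $f(V)=0$, $f(S)=f(V\setminus S)$, and $f(A\cup B)\le\max\{f(A),f(B)\}$ for disjoint $A$ and $B$. An edge set $F$ \emph{satisfies} $f$ if it crosses every $S$ with $f(S)=1$. Equivalently, $f$ vanishes on every connected component of $(V,F)$. Two standard examples are the following.
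\begin{itemize}
\item A \emph{$T$-join demand} is a set $T\subseteq V$ of even size. Every component must contain an even number of vertices of $T$. For $|T|=2$ this is a Steiner forest pair.
\item A \emph{point-to-point demand} is a charge vector $w\in\Z^V$ with total zero. Every component must have total charge zero, that is, as many sources as sinks.
\end{itemize}
In the simplest prize-collecting version, we are given several proper functions, each with a penalty. We minimize the cost of $F$ plus the sum of the penalties of the demands that $F$ does not satisfy. We call such penalties \emph{additive}.

The general version places the penalty on cuts. Let $\cP(F)$ be the family of sets that no edge of $F$ crosses. We minimize
\[
\cost(F)=c(F)+\pi(\cP(F)),
\]
where $\pi:2^{2^V}\to\mathbb{R}_{\ge0}$ is given by an oracle that evaluates explicitly listed families. We call $\pi$ a \emph{proper penalty} if it has these properties:
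\begin{itemize}
\item Normalization: $\pi(\emptyset)=\pi(\{V\})=0$.
\item Submodularity: $\pi(\cS_1)+\pi(\cS_2)\ge\pi(\cS_1\cup\cS_2)+\pi(\cS_1\cap\cS_2)$.
\item Monotonicity: $\pi(\cS_1)\le\pi(\cS_2)$ whenever $\cS_1\subseteq\cS_2$.
\item Disjoint union property: $\pi(\{A,B\})=\pi(\{A,B,A\cup B\})$ whenever $A\cap B=\emptyset$.
\item Complementarity: $\pi(\{S\})=\pi(\{S,V\setminus S\})$.
\end{itemize}
We refer to the resulting problem as \emph{proper PCF}, for prize-collecting forest. It contains the additive version (Lemma~\ref{lm:demands}). The condition $\pi(\{V\})=0$ loses nothing, because every solution pays for $V$.

This is the model of Sharma, Swamy and Williamson~\cite{SSW} and of Ahmadi, Gholami, Hajiaghayi, Jabbarzade and Mahdavi~\cite{PCF}, with one change. They require the union property for all pairs $A,B$, while we require it for disjoint pairs, as in the definition of a proper function. The difference matters. Suppose we charge a positive penalty for violating a single proper function $f$. The unrestricted union property then says that the zeros of $f$ form a Boolean algebra, so $f$ just asks to connect each atom of that algebra. This is Steiner forest. Already the $T$-join demand $T=\{1,2,3,4\}$ is excluded, since $\{1,2\}$ and $\{2,3\}$ are even and their union is odd.

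Under the unrestricted union property, Sharma et al.~\cite{SSW} obtained a primal-dual 3-approximation and an LP-based 2.54-approximation, extending the work of Hajiaghayi and Jain~\cite{HJ} on prize-collecting Steiner forest. Ahmadi et al.\ lowered the factor to 2, first for prize-collecting Steiner forest~\cite{PCSF} and then for submodular penalties~\cite{PCF}. The latter paper raises two questions. The first is whether a factor below 2 is possible. The second concerns connectivity requirements up to $K$, for which Nagarajan, Sharma and Williamson~\cite{NSW} had a $2.54\log K$-approximation. It asks whether $2\log K$ can be achieved.

The special cases suggest a positive answer to the first question. Steiner tree has a $(\ln4+\eps)$-approximation~\cite{BGRS}, and prize-collecting Steiner tree has one with ratio below 1.8~\cite{PCST}. For Steiner forest, the factor 2 of Agrawal, Klein and Ravi~\cite{AKR} was broken in~\cite{SF} and lowered to 1.994 by Gupta and Traub~\cite{GT}. The hardness results are far weaker. Steiner tree is NP-hard to approximate within $96/95$~\cite{CC}, and prize-collecting Steiner forest is APX-hard on series-parallel graphs~\cite{BCEHKM}. The integrality gap of $9/4$ for its natural relaxation~\cite{KOPRSV} limits only that relaxation. We know of no earlier lower bound that matches the factor 2 for a constrained forest problem with edge costs, with or without penalties.

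\subsection{Overview of Contribution}

Our main result is that the factor 2 cannot be improved.

\begin{theorem}\label{thm:hard}
For every $\eps>0$ there is a constant $t$ such that proper PCF is NP-hard to approximate within $2-\eps$, even if all edges have cost 1, every connected component of $G$ has at most $t$ vertices, and the penalties are additive on explicitly given $T$-join demands with $|T|\le t$. The same holds for point-to-point demands with $\sum_v|w(v)|\le t$.
\end{theorem}

On these instances, any fixed set of demands can be satisfied optimally by brute force in each component. The whole difficulty lies in choosing which penalties to pay. For oracle penalties the lower bound needs no complexity assumption.

\begin{theorem}\label{thm:oracle}
For every $\eps>0$ there is $\kappa>0$ such that the following holds for infinitely many $n$. For every randomized algorithm that makes at most $e^{\kappa n}$ oracle queries, there is an $n$-vertex instance of proper PCF with unit edge costs on which it finds a $(2-\eps)$-approximation with probability at most $e^{-\kappa n}$.
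\end{theorem}

Both bounds are tight.

\begin{theorem}\label{thm:alg}
Proper PCF has a deterministic polynomial-time 2-approximation algorithm.
\end{theorem}

Our hard instances violate the union property for overlapping sets. They therefore do not settle the first question of~\cite{PCF} under the narrower axioms used there. They settle it for the model that contains all the problems of Goemans and Williamson, and they show that any better algorithm for the narrower model has to use the union property for overlapping sets.

For the second question, we consider one proper penalty $\pi_k$ for each level $k=1,\dots,K$. The \emph{$K$-connectivity version} asks for $F\subseteq E$ minimizing
\begin{equation}\label{eq:K}
c(F)+\sum_{k=1}^K\pi_k\bigl(\{S:\ F\text{ has fewer than $k$ edges crossing }S\}\bigr).
\end{equation}
Nagarajan et al.~\cite{NSW} assume that their penalty decomposes into functions of the kind used in~\cite{SSW}, and we take the decomposed form as the definition. To allow repeated edges, put $K$ copies of each edge in $E$.

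\begin{theorem}\label{thm:K}
For every fixed $\eps>0$, the $K$-connectivity version has a deterministic polynomial-time algorithm with ratio $1/(1-e^{-1/2})+\eps$. In particular, it has a 2.55-approximation for all $K$.
\end{theorem}

\paragraph{The gadget.}
A perfect matching on $N$ vertices has $N/2$ edges, while a forest with only large components has almost $N$. We turn this difference into the gap. Section~\ref{sec:gadget} describes a graph that is the union of $q$ perfect matchings, one for each of $q$ colors, together with a family of demands for each color. The matching of color $j$ satisfies the demands of all other colors. On the other hand, an edge set with even one small component violates a demand of some color. So a solution must either give up a color or pay nearly twice the cost of a matching. Pairs cannot play this role, because a matching satisfies a pair only by containing it as an edge. The graph is a Cayley graph of a group introduced by Biggs~\cite{Biggs}, and the property we use is a simple form of the coset acyclicity studied by Otto~\cite{Otto}.

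\paragraph{Our reduction.}
Section~\ref{sec:reduction} places one gadget on each constraint of a Label Cover instance. The colors are the ways to satisfy the constraint, and giving up a color means paying for both labels that it uses. We take all subset sums of the demands of a label, so that violating one of them costs at least half of the label's total penalty.

\paragraph{Analysis.}
A satisfying assignment gives a perfect matching with negligible penalty. Conversely, a solution with bounded penalty pays for few labels per vertex on average. If many gadgets contain a small component, choosing among the paid labels at random satisfies many constraints. This decoding step is the standard one in reductions from Label Cover to network design~\cite{DK,Kortsarz}. Section~\ref{sec:analysis} gives the details. It also proves Theorem~\ref{thm:oracle} by combining the gadget with the hidden-set construction of Svitkina and Fleischer~\cite{SvF} and Goel et al.~\cite{GKTW}.

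\paragraph{The algorithms.}
The algorithm in Section~\ref{sec:alg} and its comparison with the optimum are those of Ahmadi et al.~\cite{PCF}. We check that they need only disjoint unions. Their bound on the number of rounds does not carry over, and we replace it by showing that the optimum decreases geometrically. Section~\ref{sec:K} proves Theorem~\ref{thm:K}. Hajiaghayi, Khandekar, Kortsarz and Nutov~\cite{HKKN} obtained the ratio 2.54 for submodular penalties on pairwise connectivities. We transfer their relaxation and threshold rounding to penalties on cuts.

\subsection{Preliminaries}

We assume that $n\ge2$. For the algorithms, costs and oracle values are integers of polynomial length.

\paragraph{Graph Notations.}
We write $\delta(S)$ for the set of edges with exactly one endpoint in $S$, and $\delta_F(S)=\delta(S)\cap F$. The family of vertex sets of the components of $(V,F)$ is $\cc(F)$. The members of $\cP(F)$ are exactly the unions of components. For a vector $y$ indexed by sets, $y(\cS)=\sum_{S\in\cS}y_S$, and we use the same notation for vectors indexed by vertices or edges.

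\paragraph{Penalty Function Properties.}
We first record that demands give proper penalties.

\begin{lemma}\label{lm:demands}
Let $f_1,\dots,f_m$ be proper functions, and let $I(\cS)=\{i: f_i(S)=1\text{ for some }S\in\cS\}$. If $p$ is a monotone submodular function on subsets of $[m]$ with $p(\emptyset)=0$, then $\pi(\cS)=p(I(\cS))$ is a proper penalty. Moreover, $I(\cP(F))$ is the set of demands that $F$ does not satisfy.
\end{lemma}
\begin{proof}
We have $I(\cS_1\cup\cS_2)=I(\cS_1)\cup I(\cS_2)$ and $I(\cS_1\cap\cS_2)\subseteq I(\cS_1)\cap I(\cS_2)$, which gives monotonicity and submodularity. Since each $f_i$ is proper, adding to $\cS$ the set $V$, the complement of a member, or the union of two disjoint members does not change $I(\cS)$. The last statement is the definition of satisfying a demand.
\end{proof}

\begin{definition}
The \emph{closure} $\cl{\cS}$ is the smallest family that contains $\cS\cup\{V\}$ and is closed under complements and disjoint unions. The \emph{marginal penalty} is $\pi(\cS\mid\cD)=\pi(\cS\cup\cD)-\pi(\cD)$.
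\end{definition}

A closure need not contain intersections. It does contain $B\setminus A$ whenever it contains nested sets $A\subseteq B$, because $B\setminus A$ is the complement of the disjoint union $A\cup(V\setminus B)$.

\begin{lemma}\label{lm:closure}
If $\pi$ is a proper penalty, then $\pi(\cl{\cS})=\pi(\cS)$ for every $\cS$, and $\pi(\,\cdot\mid\cD)$ is a proper penalty for every $\cD$.
\end{lemma}
\begin{proof}
For disjoint $A,B\in\cS$, monotonicity and submodularity give
\[
0\le\pi(\{A\cup B\}\mid\cS)\le\pi(\{A\cup B\}\mid\{A,B\})=0.
\]
The same argument applies to adding a complement or $V$, and $\cl{\cS}$ is reached by finitely many such steps. The marginal penalty inherits monotonicity and submodularity. Its other properties follow from the first statement.
\end{proof}

In particular, $\pi(\cP(F))=\pi(\cc(F))$, so one query evaluates a solution. The next lemma replaces the use of intersections in~\cite{PCF}.

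\begin{lemma}\label{lm:delete}
Let $F$ be a forest on $V$ and let $Z\subseteq F$. Suppose that for each $e\in Z$ some $S\in\cS$ has $\delta_F(S)=\{e\}$. Then $\cP(F\setminus Z)\subseteq\cl{\cc(F)\cup\cS}$.
\end{lemma}
\begin{proof}
We delete the edges of $Z$ one at a time and show that all components stay in the closure. This suffices, since members of $\cP(F\setminus Z)$ are disjoint unions of components. Deleting $e$ splits a component $C$ into $C_1$ and $C_2$. The corresponding set $S$ is now crossed by no edge, and it contains exactly one endpoint of $e$, say the one in $C_1$. Hence $S=C_1\cup Q$, where $Q$ is a disjoint union of old components other than $C$. Both $C_1=S\setminus Q$ and $C_2=C\setminus C_1$ are differences of nested members of the closure.
\end{proof}

\section{Biggs Groups: The Matching Gadget}\label{sec:gadget}

Fix integers $q\ge2$ and $L\ge1$. We call the elements of $[q]$ \emph{colors}. A word over $[q]$ is \emph{reduced} if no two consecutive letters are equal. Let $\Omega$ be the set of reduced words of length at most $L$, including the empty word. For each color $j$, define $\tau_j:\Omega\to\Omega$ as follows:
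\begin{itemize}
\item If the word ends in $j$, then $\tau_j$ deletes this last letter.
\item If the word does not end in $j$ and has length less than $L$, then $\tau_j$ appends $j$.
\item Otherwise, $\tau_j$ leaves the word unchanged.
\end{itemize}
Each $\tau_j$ is an involution. We compose permutations from left to right. Let $\Gamma$ be the subgroup of $\mathrm{Sym}(\Omega)\times\Z_2$ generated by the elements $s_j=(\tau_j,1)$. These are distinct involutions, since $\tau_j$ sends the empty word to $j$.

\begin{definition}
The \emph{gadget} $H=H(q,L)$ has vertex set $\Gamma$. Its edge set is the disjoint union of the perfect matchings $M_j=\{\{g,gs_j\}:g\in\Gamma\}$ for $j\in[q]$. A \emph{$j$-block} is a connected component of $H-M_j$, that is, a coset $g\Gamma_j$ of the subgroup $\Gamma_j$ generated by the $s_i$ with $i\ne j$.
\end{definition}

The size of $H$ depends only on $q$ and $L$. The second coordinate of $\Gamma$ is a bipartition of $H$. For a block $B$, define the charge vector $w_B$ to be $+1$ on the vertices of $B$ with second coordinate 0, to be $-1$ on the other vertices of $B$, and to be 0 outside $B$.

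\subsection{Useful properties}

The first property says that a matching respects the blocks of all other colors.

\begin{lemma}\label{lm:matching}
If $B$ is a $j$-block and $i\ne j$, then the two endpoints of each edge of $M_i$ have total charge zero under $w_B$. Consequently, $w_B(\Gamma)=0$ and $|B|$ is even.
\end{lemma}
\begin{proof}
The endpoints lie in the same $j$-block and on opposite sides of the bipartition. Their charges are thus both 0, or $+1$ and $-1$. Since $q\ge2$, a color $i\ne j$ exists, and summing over $M_i$ gives the second statement.
\end{proof}

The second property says that no small connected set respects the blocks of all colors. Its proof looks at a leaf of a spanning tree.

\begin{lemma}\label{lm:small}
Let $C$ be a nonempty set of at most $L$ vertices that induces a connected subgraph of $H$. Then there are a color $j$ and a $j$-block $B$ with $|B\cap C|=1$. In particular, $w_B(C)=\pm1$.
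\end{lemma}
\begin{proof}
If $|C|=1$, any block containing $C$ will do. Otherwise, take a spanning tree of $H[C]$ and a leaf $g$. Let $j$ be the color of the tree edge at $g$, and let $B=g\Gamma_j$.

Consider any other $g'\in C$, and let $j_1,\dots,j_r$ be the colors along the tree path from $g$ to $g'$. Then $j_1=j$ and $r<L$. The word $j_1\cdots j_r$ is reduced, because each color class is a matching. Hence the element $g^{-1}g'=s_{j_1}\cdots s_{j_r}$ sends the empty word to $j_1\cdots j_r$, which contains the letter $j$.

For $i\ne j$, the map $\tau_i$ sends words without the letter $j$ to words without the letter $j$. So no element of $\Gamma_j$ sends the empty word to a word containing $j$. It follows that $g^{-1}g'\notin\Gamma_j$, and $B\cap C=\{g\}$.
\end{proof}

Given an edge set $F$, we call a copy of $H$ \emph{broken} if it contains a component of $F$ with at most $L$ vertices. An isolated vertex counts as a component. Our graphs will be disjoint unions of copies of $H$. A copy that is not broken has at most $|\Gamma|/L$ components, and so it contains at least
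\begin{equation}\label{eq:unbroken}
(1-1/L)\,|\Gamma|
\end{equation}
edges of $F$.

\section{Reduction from Label Cover}\label{sec:reduction}

An instance of \emph{Label Cover} consists of a bipartite graph $(X\cup Y,\cE)$ and a map $\varphi_{ab}:[q]\to[q]$ for each $ab\in\cE$, where $a\in X$ and $b\in Y$. We call the members of $\cE$ \emph{constraints}. An assignment $\alpha:X\cup Y\to[q]$ satisfies $ab$ if $\varphi_{ab}(\alpha(a))=\alpha(b)$. We use the following consequence of the PCP theorem and parallel repetition. The degree bound comes from starting with formulas in which each variable occurs a bounded number of times.

\begin{theorem}[\cite{ALMSS,AS,Raz,Feige}]\label{thm:lc}
For every $\gamma>0$ there are constants $q\ge2$ and $d$ such that it is NP-hard to distinguish the following two cases for Label Cover instances with alphabet $[q]$ and maximum degree at most $d$.
\begin{itemize}
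\item Yes: some assignment satisfies all constraints.
\item No: every assignment satisfies at most $\gamma|\cE|$ constraints.
\end{itemize}
\end{theorem}

We choose the parameters in this order. Fix an integer $L\ge4$ and put $\eta=1/L$. Apply Theorem~\ref{thm:lc} with $\gamma=\eta^5$ to obtain $q$ and $d$. Then build $H=H(q,L)$. Let $\mathbb{A}$ be $\Z_2$ or $\Z$. All charges below are read in $\mathbb{A}$, which gives $T$-join demands in the first case and point-to-point demands in the second.

\paragraph{The graph.}
The graph $G$ is the disjoint union of copies $H_{ab}$ of $H$, one for each constraint $ab$. Every edge has cost 1. The number of vertices is $n=|\cE|\,|\Gamma|$.

\paragraph{The demands.}
A \emph{label} is a pair $\ell=(v,i)$ with $v\in X\cup Y$ and $i\in[q]$. We say that color $j$ of the copy $H_{ab}$ \emph{uses} the two labels $(a,j)$ and $(b,\varphi_{ab}(j))$. For a label $\ell$, let $\cB_\ell$ consist of all $j$-blocks of $H_{ab}$, over all $ab$ and $j$ such that color $j$ of $H_{ab}$ uses $\ell$. For each subset $h\subseteq\cB_\ell$ we create one demand, with charge vector
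\[
w_{\ell,h}=\sum_{B\in h}w_B .
\]
Its total charge is zero by Lemma~\ref{lm:matching}. We call these the demands \emph{of} $\ell$.

\paragraph{The penalties.}
The $2^{|\cB_\ell|}$ demands of $\ell=(v,i)$ have equal penalties, which add up to $\eta\,|\Gamma|\deg(v)$.

We have $|\cB_\ell|\le dq|\Gamma|$, which is a constant for fixed $L$. So each label has a constant number of demands, each demand has constant size, and the instance is built in polynomial time.

\section{Analysis of the Reduction}\label{sec:analysis}

We start with the Yes case, where we buy one perfect matching in each copy.

\begin{lemma}\label{lm:yes}
In the Yes case, some solution has edge cost $n/2$ and penalty at most $2\eta n$.
\end{lemma}
\begin{proof}
Let $\alpha$ satisfy all constraints, and call the labels $(v,\alpha(v))$ \emph{chosen}. In $H_{ab}$, buy the matching $M_{\alpha(a)}$. The edge cost is $n/2$. Since $\alpha$ satisfies $ab$, both labels used by color $\alpha(a)$ of $H_{ab}$ are chosen.

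Let $\ell$ be a label that is not chosen, and let $B\in\cB_\ell$ be a $j$-block of $H_{ab}$. Color $j$ uses $\ell$, so $j\ne\alpha(a)$. By Lemma~\ref{lm:matching}, $w_B$ sums to zero on every component of the solution. The same is then true of every $w_{\ell,h}$. Thus only demands of chosen labels can be violated, and the penalty is at most
\[
\sum_{v\in X\cup Y}\eta|\Gamma|\deg(v)=2\eta|\Gamma||\cE|=2\eta n.\qedhere
\]
\end{proof}

For the No case, fix an edge set $F$.

\begin{definition}
A label $\ell$ is \emph{paid} if $w_B(C)\ne0$ for some $B\in\cB_\ell$ and some component $C$ of $F$. We write $m_v$ for the number of paid labels of the form $(v,i)$.
\end{definition}

The next lemma is the reason for taking all subset sums. Its bound does not depend on the number of blocks or colors.

\begin{lemma}\label{lm:half}
The penalty of $F$ is at least $\frac12\eta|\Gamma|\sum_{ab\in\cE}(m_a+m_b)$.
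\end{lemma}
\begin{proof}
Let $\ell$ be paid, with $B$ and $C$ as in the definition. For each $h\subseteq\cB_\ell\setminus\{B\}$,
\[
w_{\ell,h\cup\{B\}}(C)-w_{\ell,h}(C)=w_B(C)\ne0,
\]
so $F$ violates at least one of these two demands. Hence $F$ violates at least half of the demands of $\ell$. Summing over paid labels, the penalty is at least $\frac12\eta|\Gamma|\sum_v\deg(v)\,m_v$, which is the stated quantity.
\end{proof}

A broken copy gives a consistent pair of paid labels.

\begin{lemma}\label{lm:pair}
If $H_{ab}$ is broken, then there is a color $j$ such that $(a,j)$ and $(b,\varphi_{ab}(j))$ are both paid.
\end{lemma}
\begin{proof}
Let $C$ be a component of $F$ in $H_{ab}$ with at most $L$ vertices. Lemma~\ref{lm:small} gives a color $j$ and a $j$-block $B$ with $w_B(C)=\pm1$, which is nonzero in $\mathbb{A}$. The block $B$ belongs to $\cB_\ell$ for both labels $\ell$ that color $j$ uses.
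\end{proof}

We now decode an assignment from the paid labels, and conclude that few copies are broken.

\begin{lemma}\label{lm:no}
In the No case, every edge set $F$ has $\cost(F)\ge(1-3\eta)n$.
\end{lemma}
\begin{proof}
We may assume that the penalty of $F$ is at most $n=|\cE||\Gamma|$. Lemma~\ref{lm:half} then gives
\[
\sum_{ab\in\cE}(m_a+m_b)\le\frac{2|\cE|}{\eta}.
\]
Call a constraint \emph{heavy} if $m_a+m_b>2/\eta^2$. At most $\eta|\cE|$ constraints are heavy, and every other constraint has $m_am_b\le\eta^{-4}$.

Let each vertex $v$ independently choose one of its paid labels uniformly at random, or any label if $m_v=0$. If $H_{ab}$ is broken and $ab$ is not heavy, then by Lemma~\ref{lm:pair} this assignment satisfies $ab$ with probability at least $1/(m_am_b)\ge\eta^4$. No assignment satisfies more than $\eta^5|\cE|$ constraints. So at most $\eta|\cE|$ constraints are broken without being heavy, and at most $2\eta|\cE|$ copies are broken in total. Applying~\eqref{eq:unbroken} to the other copies,
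\[
c(F)\ge(1-2\eta)|\cE|\cdot(1-\eta)|\Gamma|\ge(1-3\eta)n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Choose $L$ so large that $(1-3\eta)/(\frac12+2\eta)>2-\eps$. By Lemmas~\ref{lm:yes} and~\ref{lm:no}, a $(2-\eps)$-approximation distinguishes the two cases of Theorem~\ref{thm:lc}. The size bounds hold with $t=dq|\Gamma|^2$.
\end{proof}

The penalty in Lemma~\ref{lm:yes} is an arbitrarily small fraction of the edge cost. So the proof gives more. For any constants $\eps>0$ and $\beta\ge1$, it is NP-hard to find a solution of cost at most $\min_O\{(2-\eps)\,c(O)+\beta\,\pi(\cP(O))\}$.

\subsection{The oracle lower bound}

With an oracle, we can hide the good color of each copy directly.

\begin{proof}[Proof of Theorem~\ref{thm:oracle}]
Choose an integer $L\ge4$ such that $\eta=1/L$ satisfies $(1-2\eta)/(\frac12+\eta)>2-\eps$, and put $q=2L$. Let $m$ be a large multiple of $L^2$. The graph $G$ consists of $m$ disjoint copies of $H(q,L)$ with unit costs, so $n=m|\Gamma|$.

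For $(i,j)\in[m]\times[q]$, let $f_{ij}(S)=1$ if $S$ meets some $j$-block of copy $i$ in an odd number of vertices, and $f_{ij}(S)=0$ otherwise. Blocks have even size, so $f_{ij}$ is proper. Let $R\subseteq[m]\times[q]$ contain one pair $(i,j)$ for each $i$, with the colors chosen independently and uniformly. Put $s=\eta m$ and $b=\eta s$. For $I\subseteq[m]\times[q]$ define
\[
p_0(I)=\frac ns\min\{|I|,\,s\},\qquad
p_R(I)=\frac ns\min\bigl\{|I\setminus R|+\min\{|I\cap R|,b\},\ s\bigr\}.
\]
Both functions are monotone and submodular. By Lemma~\ref{lm:demands} they define proper penalties $\pi_0$ and $\pi_R$.

Under $\pi_R$, buy $M_j$ in copy $i$ for each $(i,j)\in R$. By Lemma~\ref{lm:matching}, only demands in $R$ are violated. The cost is at most $n/2+nb/s=(\frac12+\eta)n$.

Under $\pi_0$, every solution costs at least $(1-2\eta)n$. Indeed, each broken copy violates one of its own demands by Lemma~\ref{lm:small}. If at least $s$ copies are broken, the penalty is $n$. Otherwise, \eqref{eq:unbroken} shows that the edge cost is at least $(1-\eta)^2n$.

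Next, fix a set $I$ and a subset $I'\subseteq I$ of size $\min\{|I|,s\}$. If $|I'\cap R|\le b$, then $p_R(I)\ge p_R(I')=p_0(I')=p_0(I)$, and hence $p_R(I)=p_0(I)$. The variable $|I'\cap R|$ is a sum of independent indicators, one per copy, with mean at most $s/q=b/2$. The Chernoff bound gives
\[
\Pr[p_R(I)\ne p_0(I)]\le e^{-b/6}=e^{-3\kappa n},\qquad\text{where }\kappa=\frac{\eta^2}{18|\Gamma|}.
\]

Finally, fix the random bits of the algorithm and run it on $\pi_0$. Count the evaluation of its output as one more query. With probability at least $1-(e^{\kappa n}+1)e^{-3\kappa n}\ge1-e^{-\kappa n}$ over $R$, all these queries have the same answers under $\pi_R$. In that event the algorithm returns the same solution on $\pi_R$, and this solution costs at least $(1-2\eta)n$. Averaging over the random bits gives a choice of $R$ with the claimed property.
\end{proof}

\section{2-Approximation Algorithm for Proper PCF}\label{sec:alg}

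In this section we prove Theorem~\ref{thm:alg}. We give the whole argument, to make clear that it never uses unions of overlapping sets.

\subsection{The primal-dual subroutine}

The subroutine is the algorithm of Sharma et al.~\cite{SSW}. It maintains a forest $F$, the family $\cL$ of all sets that have been components of $F$, a vector $y\ge0$ supported on $\cL$, and a family $\cD$. Initially $F$ and $\cD$ are empty, $y=0$, and all singletons are \emph{active}. While there is an active component, we raise $y_S$ at unit speed for all active components $S$ until one of two events occurs. Simultaneous events are handled one at a time.
\begin{itemize}
\item An edge $e$ leaving an active component has $\sum_{S:e\in\delta(S)}y_S=c_e$. We add $e$ to $F$, and the merged component is active.
\item A family $\cS\subseteq\cL$ containing an active component is \emph{tight}, meaning that $y(\cS)=\pi(\cS)$. We add its members to $\cD$, and the active ones become inactive.
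\end{itemize}
Afterwards, as long as some $S\in\cD$ has $|\delta_F(S)|=1$, we delete that edge from $F$. We write $\mathrm{SSW}(G,\pi)$ for the resulting pair $(F,\cD)$.

There are $O(n)$ events, and $|\cL|<2n$. The time until the next event of the second kind is the minimum of $(\pi(\cS)-y(\cS))/a(\cS)$, where $a(\cS)\in[n]$ counts the active members of $\cS$. Newton's method finds it with $O(n)$ submodular minimizations over $\cL$, each taking polynomial time~\cite{Schrijver}. Each event multiplies the common denominator of $y$ by at most $n$. So the subroutine runs in polynomial time.

By construction and by monotonicity of $\pi$, the final vector satisfies
\begin{equation}\label{eq:dual}
\sum_{S:e\in\delta(S)}y_S\le c_e\quad\text{for all }e\in E,\qquad y(\cS)\le\pi(\cS)\quad\text{for all }\cS\subseteq2^V.
\end{equation}
Write $Y=y(\cL)$ and $p=\pi(\cD)$. We will need the small saving $2/n$ in the following bound.

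\begin{lemma}\label{lm:ssw}
We have $p=y(\cD)\le Y$ and $\cost(F)\le(2-2/n)Y+p$.
\end{lemma}
\begin{proof}
The members of a tight family added to $\cD$ never grow again, so the family stays tight. If $\cS_1$ and $\cS_2$ are tight, submodularity gives
\[
y(\cS_1\cup\cS_2)+y(\cS_1\cap\cS_2)\ge\pi(\cS_1\cup\cS_2)+\pi(\cS_1\cap\cS_2),
\]
and so $\cS_1\cup\cS_2$ is tight by~\eqref{eq:dual}. Hence $\cD$ is tight.

When the growth stops, every component belongs to $\cD$. Applying Lemma~\ref{lm:delete} to each deleted edge in turn gives $\cP(F)\subseteq\cl{\cD}$. By Lemma~\ref{lm:closure}, $\pi(\cP(F))\le p$.

For the edges, $c(F)=\sum_Sy_S|\delta_F(S)|$. Consider a moment with $a\ge1$ active components, and contract the components of that moment. The edges of the final $F$ between them form a forest. An inactive component belongs to $\cD$, so its degree in this forest is not 1. Discard the inactive components of degree 0, and let $a'$ inactive ones remain. The degrees of the active components sum to at most $2(a+a')-2-2a'=2a-2\le(2-2/n)a$. Integrating over time gives $c(F)\le(2-2/n)Y$.
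\end{proof}

The next lemma is the central observation of~\cite{PCF}. Either the optimum is well above $Y$, or it drops once the penalty of $\cD$ has been paid.

\begin{lemma}\label{lm:compare}
Let $C$ and $C'$ be the optimum values for the penalties $\pi$ and $\pi(\,\cdot\mid\cD)$. There is $v\ge0$ such that $Y\le C-v$ and $C'\le C-(p-v)$.
\end{lemma}
\begin{proof}
Let $O$ be an optimal solution for $\pi$, which we may take to be a forest. Write $p=y(\cD)=z+u+v$, where the three terms are the contributions of the sets in $\cD$ crossed by no edge, one edge, and at least two edges of $O$. By~\eqref{eq:dual},
\[
C\ge\sum_Sy_S|\delta_O(S)|+y(\cP(O))\ge Y+v.
\]
Let $Z$ consist of the edges $e$ such that $\delta_O(S)=\{e\}$ for some $S\in\cD$. By~\eqref{eq:dual}, $c(Z)\ge u$. Moreover,
\begin{align*}
\pi(\cP(O\setminus Z)\mid\cD)&\le\pi(\cP(O)\cup\cD)-\pi(\cD)\tag{Lemmas~\ref{lm:closure} and~\ref{lm:delete}}\\
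&\le\pi(\cP(O))-\pi(\cP(O)\cap\cD)\tag{Submodularity}\\
&\le\pi(\cP(O))-z.\tag{By~\eqref{eq:dual}}
\end{align*}
The solution $O\setminus Z$ thus shows that $C'\le C-u-z$.
\end{proof}

\subsection{The iterative algorithm and its analysis}

Ahmadi et al.\ repeat the subroutine on marginal penalties until it pays nothing. Each of their rounds enlarges a Boolean algebra on $V$, so there are $O(n)$ rounds. Our closures can form exponentially long chains. For example, when $n$ is even, any family of sets of size $n/2$ that is closed under complements becomes a closure once $\emptyset$ and $V$ are added. Algorithm~\ref{alg:main} therefore stops after a fixed number of rounds.

\begin{algorithm}[ht]
\caption{A 2-approximation for proper PCF}\label{alg:main}
\begin{algorithmic}[1]
\State $\xi\gets2/(3n)$ and $r\gets\lceil\xi^{-1}\ln(2/\xi)\rceil$
\For{$i=0,\dots,r$}
\State $\pi_i\gets\pi(\,\cdot\mid\cD_0\cup\dots\cup\cD_{i-1})$
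\State $(F_i,\cD_i)\gets\mathrm{SSW}(G,\pi_i)$
\EndFor
\State \Return the forest $F_i$ of least cost under $\pi$
\end{algorithmic}
\end{algorithm}

Each $\pi_i$ is proper by Lemma~\ref{lm:closure}, and $\pi_{i+1}=\pi_i(\,\cdot\mid\cD_i)$. Let $\cost_i$ and $C_i$ be the objective and the optimum value for $\pi_i$, and let $p_i=\pi_i(\cD_i)$. Monotonicity and telescoping give
\begin{equation}\label{eq:telescope}
\cost(F_i)\le\cost_i(F_i)+\sum_{j<i}p_j.
\end{equation}
We aim for the slightly better ratio $\rho=2-\xi$ in each round. The saving will pay for stopping early.

\begin{lemma}\label{lm:round}
If $\cost_i(F_i)>\rho C_i$, then $p_i\le\rho(C_i-C_{i+1})$ and $C_{i+1}\le(1-\xi)C_i$.
\end{lemma}
\begin{proof}
We drop the index $i$ and write $C'=C_{i+1}$. Since $2/n=3\xi$, Lemmas~\ref{lm:ssw} and~\ref{lm:compare} give $(2-\xi)C<(2-3\xi)(C-v)+p$. Equivalently,
\begin{equation}\label{eq:round}
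2\xi C+(2-3\xi)v<p.
\end{equation}
Using $p\le Y\le C$, we get
\[
v<\frac{1-2\xi}{2-3\xi}\,p\le\frac{1-\xi}{2-\xi}\,p=\Bigl(1-\frac1\rho\Bigr)p.
\]
The second inequality holds because $(1-2\xi)(2-\xi)=(1-\xi)(2-3\xi)-\xi^2$. Hence $C-C'\ge p-v\ge p/\rho$. Finally, \eqref{eq:round} gives $p>2\xi C$, so $C-C'\ge\xi C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Suppose that $\cost_i(F_i)\le\rho C_i$ for some $i\le r$, and take the first such $i$. By~\eqref{eq:telescope} and Lemma~\ref{lm:round},
\[
\cost(F_i)\le\rho C_i+\rho(C_0-C_i)\le2C_0.
\]
Otherwise, Lemma~\ref{lm:round} applies in every round, and $C_r\le(1-\xi)^rC_0\le\xi C_0/2$. Lemmas~\ref{lm:ssw} and~\ref{lm:compare} give $\cost_r(F_r)\le3C_r$. Therefore
\[
\cost(F_r)\le3C_r+\rho(C_0-C_r)=\rho C_0+(1+\xi)C_r\le(\rho+\xi)C_0=2C_0.
\]
There are $O(n\log n)$ rounds, and each $\cD_i$ has fewer than $2n$ members. A query to $\pi_i$ is thus answered by two queries to $\pi$ of polynomial size, and the algorithm runs in polynomial time.
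\end{proof}

\section{2.55-Approximation Algorithm for Higher Connectivity}\label{sec:K}

In this section, $\cost(F)$ denotes the objective~\eqref{eq:K}, $\OPT$ is its minimum, and $\chi^F$ is the incidence vector of $F$. We use two known results.
\begin{itemize}
\item Gomory and Hu~\cite{GH}: for nonnegative capacities on $E$, one can compute in polynomial time a weighted tree on $V$ with two properties. The weight of each tree edge is the capacity of the cut that it defines. The minimum cut value between two vertices is the least weight on their tree path.
\item Jain~\cite{Jain}: let $r_{uv}$ be integers, and suppose that $x\in[0,1]^E$ has $x(\delta(S))\ge r_{uv}$ whenever $S$ separates $u$ from $v$. Then one can compute in polynomial time a set $F\subseteq E$ with $c(F)\le2\sum_ec_ex_e$ that contains $r_{uv}$ edge-disjoint $u$--$v$ paths for all $u,v$.
\end{itemize}

Let $M$ be a large constant, let $m=\lfloor(1-e^{-1/2})M\rfloor$, and define thresholds $\lambda_i=1-i/M$ for $i\in[m]$. Put
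\[
\rho_M=\max\Bigl\{\frac Mm,\ \frac2m\sum_{i=1}^m\frac1{\lambda_i}\Bigr\}.
\]
As $M\to\infty$, both terms tend to $1/(1-e^{-1/2})<2.542$. From any fractional point, we will build both a solution and an affine lower bound on all solutions.

\begin{lemma}\label{lm:roundcut}
Given a rational $x\in[0,1]^E$, one can compute in polynomial time a set $F\subseteq E$ and an affine function $\Lambda_x$ such that $\cost(F)\le\rho_M\Lambda_x(x)$ and $\Lambda_x(\chi^O)\le\cost(O)$ for all $O\subseteq E$. The encoding length of $\Lambda_x$ is polynomial in the size of the instance, independently of $x$.
\end{lemma}
\begin{proof}
For $i\in[m]$, compute a Gomory--Hu tree for the capacities $x^i_e=\min\{x_e,\lambda_i\}$. Let $\cG_{k,i}$ contain one side of each cut defined by a tree edge of weight less than $k\lambda_i$. Let $\cG_k=\bigcup_i\cG_{k,i}$. For $S\in\cG_k$, let $i_k(S)$ be the largest $i$ with $S\in\cG_{k,i}$.

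\emph{The lower bound.} Order $\cG_k$ by nonincreasing $i_k(S)$. Let $y_{k,S}\ge0$ be the marginal $\pi_k$-penalty of $S$ given the sets before it, and put $y_{k,S}=0$ for $S\notin\cG_k$. By submodularity and monotonicity, $y_k(\cS)\le\pi_k(\cS)$ for every family $\cS$. Equality holds for each prefix of the order.

For $S\in\cG_k$, let $i=i_k(S)$ and $J=\{e\in\delta(S):x_e\ge\lambda_i\}$. Since
\[
|J|\lambda_i+x(\delta(S)\setminus J)=x^i(\delta(S))<k\lambda_i,
\]
we have $|J|<k$, and the affine function
\[
z_{k,S}(x')=1-\frac{x'(\delta(S)\setminus J)}{k-|J|}
\]
satisfies $z_{k,S}(x)>1-\lambda_i=i_k(S)/M$. For every $O\subseteq E$ we have $z_{k,S}(\chi^O)\le1$, and $z_{k,S}(\chi^O)\le0$ if $|\delta_O(S)|\ge k$. Define
\[
\Lambda_x(x')=\sum_ec_ex'_e+\sum_{k=1}^K\sum_{S\in\cG_k}y_{k,S}\,z_{k,S}(x').
\]
For $x'=\chi^O$, the $k$th inner sum is at most $y_k(\{S:|\delta_O(S)|<k\})$, which is at most the $k$th penalty of $O$. So $\Lambda_x(\chi^O)\le\cost(O)$. The coefficients are built from costs, oracle values and integers up to $K$, which bounds their length.

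\emph{The solution.} For $i\in[m]$, let $r_{uv}$ be the largest $k\in\{0,\dots,K\}$ such that every $u$--$v$ cut has $x^i$-capacity at least $k\lambda_i$. Jain's theorem, applied to $x^i/\lambda_i\in[0,1]^E$, gives a set $F_i$ that meets these requirements and has $c(F_i)\le(2/\lambda_i)\sum_ec_ex_e$.

If $|\delta_{F_i}(S)|<k$, then $S$ separates no pair with $r_{uv}\ge k$. So $S$ is a union of components of the $i$th Gomory--Hu tree after its edges of weight less than $k\lambda_i$ are deleted. Lemma~\ref{lm:delete}, applied to that tree, gives $S\in\cl{\cG_{k,i}}$. By Lemma~\ref{lm:closure} and the equality for prefixes, the $k$th penalty of $F_i$ is at most
\[
\pi_k(\cG_{k,i})\le\pi_k(\{S\in\cG_k:i_k(S)\ge i\})=\sum_{S\in\cG_k:\,i_k(S)\ge i}y_{k,S}.
\]
Averaging over $i$,
\[
\frac1m\sum_{i=1}^m\cost(F_i)\le\Bigl(\frac2m\sum_{i=1}^m\frac1{\lambda_i}\Bigr)\sum_ec_ex_e+\sum_{k=1}^K\sum_{S\in\cG_k}y_{k,S}\frac{i_k(S)}m\le\rho_M\Lambda_x(x).
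\]
We take $F$ to be the cheapest $F_i$.
\end{proof}

It remains to find a point $x$ with $\Lambda_x(x)\le\OPT$. We use the round-or-cut method of Carr et al.~\cite{CFLP}.

\begin{proof}[Proof of Theorem~\ref{thm:K}]
For an integer $B\ge0$, let $Q_B$ be the set of points $x'\in[0,1]^E$ with $\Lambda_x(x')\le B$ for all rational $x\in[0,1]^E$. By Lemma~\ref{lm:roundcut}, $Q_B$ is a polytope described by inequalities of polynomial length. If $B\ge\OPT$, it contains the incidence vector of an optimal solution.

Run the ellipsoid algorithm for feasibility~\cite{GLS} on $Q_B$. At a query point $x\in[0,1]^E$, compute $\Lambda_x$. If $\Lambda_x(x)>B$, we have a separating inequality. Otherwise we stop, and Lemma~\ref{lm:roundcut} gives a solution of cost at most $\rho_MB$. In polynomial time, we either stop in this way or learn that $Q_B$ is empty, which implies $B<\OPT$.

Binary search between $0$ and $\cost(E)$ finds a value $B$ for which the run succeeds, and for which either $B=0$ or the run for $B-1$ fails. Then $B\le\OPT$, and the solution costs at most $\rho_M\OPT$. Choosing $M$ large enough completes the proof.
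\end{proof}

\end{document}
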